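\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}[section]
\newtheorem{exa}{Example}[section]
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\nabla}
\newcommand{\QH}{\mathbb{QH}^n}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

\title{Volume Growth of Quaternionic K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The volume of a complete quaternionic K\"ahler manifold $M^{4n}$ of scalar curvature $-16n(n+2)$ is known to grow at most like $e^{(4n+2)R}$. We prove the sharp estimate in the opposite direction, with no further hypothesis. If $M$ has infinite volume, then its volume grows at least like $e^{(2n+4)R}$. The volume of a finite volume end decays at least like $e^{-(2n+4)R}$. We also obtain a lower bound with the same exponent for the neighborhoods of an arbitrary set. For every $n\ge2$ the exponent is attained by quotients of $SO_0(n,4)/SO(n)\times SO(4)$. The spectrum of the Laplacian cannot give these estimates, since for large $n$ it yields at best the exponent $8\sqrt{n-2}$. The proof uses a Bochner formula for $p$-harmonic functions with $p=(5n-6)/2$.
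\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $M$ be a complete Riemannian manifold. We write $V(A)$ for the volume of a set $A$, $V_o(R)$ for the volume of the ball $B_o(R)$, and $\lambda_1(M)$ for the bottom of the spectrum of the Laplacian. A lower bound on the Ricci curvature gives an upper bound on $V_o(R)$. Lower bounds on $V_o(R)$ are usually derived from the spectrum. Following work of Brooks \cite{Br}, Li and Wang \cite{LW} gave this principle the following form.

\begin{thm}\label{thmLW}
Let $E$ be an end of a complete manifold with $\lambda_1=\lambda_1(M)>0$. For large $R$, either
\[
V(E\cap B_o(R))\ge C^{-1}e^{2\sqrt{\lambda_1}R}\qquad\text{or}\qquad V(E\setminus B_o(R))\le Ce^{-2\sqrt{\lambda_1}R}.
\]
\end{thm}

Quaternionic K\"ahler manifolds $M^{4n}$, $n\ge2$, are Einstein. When the scalar curvature is negative, we scale the metric so that ${\rm S}_M=-16n(n+2)$, the value for the quaternionic hyperbolic space $\QH$ with curvature in $[-4,-1]$. Besides the locally symmetric spaces, the complete examples include infinite-dimensional families \cite{Le} and nonsymmetric manifolds with ends of finite volume \cite{CRT}. Kong, Li and Zhou \cite{KLZ} found the optimal upper bound for their volume growth.

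\begin{thm}\label{thmKLZ}
Let $M^{4n}$ be a complete quaternionic K\"ahler manifold with ${\rm S}_M=-16n(n+2)$. For every $o\in M$, the ratio $V_o(R)/V_{\QH}(R)$ is nonincreasing. In particular $V_o(R)\le Ce^{(4n+2)R}$ and $\lambda_1(M)\le(2n+1)^2$.
\end{thm}

They also described the manifolds with maximal $\lambda_1$ and more than one end, and showed that $\lambda_1(M)\ge 8(n+2)/3$ allows only one end of infinite volume. Ledrappier and Wang \cite{LeW} proved that a cover of a closed manifold has the maximal growth exponent $4n+2$ only in the quaternionic hyperbolic case.

Lower bounds come from the gap behind Kazhdan's property (T). Using a result of Kostant, Corlette \cite{C2} observed that a quotient of $\QH$ has $\lambda_1=0$ or $\lambda_1\ge8n$. Related estimates for other locally symmetric spaces are in \cite{Leu}. The gap $8n$ is a consequence of a Bochner formula (see \cite{C1,SW}), and it persists on every complete manifold in our class, as we recall in Section 1. With Theorem \ref{thmLW}, it places the growth exponent of a manifold of infinite volume between $4\sqrt{2n}$ and $4n+2$. These bounds have different orders of magnitude, so one is led to ask how slowly the volume can really grow.

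In this paper we answer the question in all dimensions. For $A\subset M$, let $A_r=\{z: d(z,A)\le r\}$.

\begin{thm}\label{thmmain}
For each $n\ge2$ there is a constant $c_n>0$ with the following property. Let $M^{4n}$ be a complete quaternionic K\"ahler manifold with ${\rm S}_M=-16n(n+2)$. Then for every Borel set $A\subset M$ and every $r>0$,
\[
V(A_r)\ge c_n\,e^{(2n+4)r}\,\min\{V(A),\,V(M\setminus A_{2r})\}.
\]
\end{thm}

Nothing is assumed about the sectional curvature, the injectivity radius or the spectrum. For balls and ends we obtain the following estimates. In each line, the inequality with exponent $4n+2$ comes from Theorem \ref{thmKLZ}.

\begin{thm}\label{thmends}
Let $M^{4n}$, $n\ge 2$, be a complete noncompact quaternionic K\"ahler manifold with ${\rm S}_M=-16n(n+2)$, and let $o\in M$.
\newline $(1)$ If $M$ has infinite volume, then for $R\ge1$ and a constant $C=C(n)$,
\[
C^{-1}V_o(1)\,e^{(2n+4)R}\le V_o(R)\le C\,V_o(1)\,e^{(4n+2)R}.
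\]
$(2)$ If $E$ is an end of finite volume, then for large $R$ and a constant $C$ independent of $R$,
\[
C^{-1}e^{-(4n+2)R}\le V(E\setminus B_o(R))\le C\,e^{-(2n+4)R}.
\]
All four exponents are optimal for every $n\ge2$.
\end{thm}

\begin{rema}
For $n=2$ the exponent $2n+4$ equals $4\sqrt{2n}$, and for $n\ge3$ it is larger. No improvement of the spectral gap could give it for $n\ge7$. Indeed, the manifold of Example \ref{extube} has growth exponent $2n+4$ and $\lambda_1=16(n-2)<(n+2)^2$.
\end{rema}

These theorems apply in particular to coverings of a closed manifold.

\begin{cor}\label{corcover}
Let $M_0^{4n}$, $n\ge2$, be a closed quaternionic K\"ahler manifold with scalar curvature $-16n(n+2)$. There is a constant $C=C(M_0)$ such that every connected Riemannian covering $M\to M_0$ satisfies the following.
\newline $(1)$ If the degree is infinite, then $V_o(R)\ge C^{-1}e^{(2n+4)R}$ for $R\ge1$.
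\newline $(2)$ If the degree $k$ is finite, then
\[
\frac{\log k}{4n+2}-C\le\diam M\le\frac{\log k}{n+2}+C.
\]
\end{cor}

Consider the case $M_0=\QH/\Gamma$. The number of elements of $\Gamma$ moving a base point by at most $R$ is comparable to $e^{(4n+2)R}$. By (1), these elements meet at least a constant times $e^{(2n+4)R}$ cosets of any subgroup of infinite index. Thus every infinite quotient of $\Gamma$ keeps more than half of the growth exponent, whereas Corlette's gap guarantees only a fraction of order $n^{-1/2}$. By (2), the diameter of every large finite cover is within a factor $4$ of the lower bound imposed by its volume, in every dimension. We do not know whether $2n+4$ is optimal among quotients of $\QH$, and we do not classify the manifolds that attain it.

The proof replaces the harmonic functions of \cite{KLZ} by $p$-harmonic functions with $p$ proportional to $n$. We combine a weighted version of Corlette's formula with a second identity, which plays the role of the Riccati equation along a quaternionic line in \cite[Section 2]{KLZ}. For $p=(5n-6)/2$, this gives a sharp Poincar\'e inequality for the measure $|\n f|^p\,dV$ (Theorem \ref{thmpoin}). The decay argument of Agmon and of Li--Wang \cite{LW} then applies to this measure, and H\"older's inequality multiplies the decay rate by $p-1$. The use of $p$-harmonic potentials for geometric inequalities is well established; see \cite{Mo,KN,AFM}. Upper bounds for the spectrum of the $p$-Laplacian under special holonomy are studied in \cite{D,MW}.

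\section{Preliminaries on quaternionic K\"ahler manifolds}

Throughout, $M^{4n}$ is a connected complete quaternionic K\"ahler manifold with $n\ge2$ and ${\rm S}_M=-16n(n+2)$. Thus $\operatorname{End}(TM)$ has a parallel subbundle spanned locally by orthogonal almost complex structures $I_1,I_2,I_3$ with $I_1I_2=I_3$. Our expressions do not depend on the choice of this frame, so we may assume $\n I_i=0$ at any given point. The index $i$ runs from $1$ to $3$, and $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$.

We need the following standard curvature identities (see \cite{I}, \cite[Chapter 14]{Be}, \cite[Section 1]{KLZ}):
\begin{gather}
{\rm Ric}_M=-4(n+2)g,\qquad \sum_i\la R(I_iX,X)X,I_iX\ra=-12|X|^4,\label{eqcurv}\\
\la R(X,Y)Z,I_1Z\ra+\la R(X,Y)I_2Z,I_3Z\ra=4\la I_1X,Y\ra|Z|^2.\notag
\end{gather}
The last one also holds after cyclic permutation of the indices. Summing it over an orthonormal basis $Z=u_1,\dots,u_{4n}$ gives
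\begin{equation}\label{eqtrace}
\sum_{A=1}^{4n} R(u_A,I_iu_A)=8n\,I_i .
\end{equation}

For a symmetric endomorphism $h$, let $h^Q=\frac14(h-\sum_iI_ihI_i)$. This is the orthogonal projection of $h$ onto the symmetric endomorphisms commuting with all $I_i$, and it has the same trace as $h$. The next lemma is the scalar case of Corlette's Bochner formula \cite{C1}.

\begin{lem}\label{lemcor}
Let $f$ be a smooth function and let $h=\n^2f$, regarded as an endomorphism. Then
\[
\dv\big(4h^Q\n f-(\Delta f)\n f\big)=4|h^Q|^2-(\Delta f)^2+8(n-1)|\n f|^2 .
\]
\end{lem}

\begin{proof}
The classical Bochner formula reads
\begin{equation}\label{eqboch}
\dv\big(h\n f-(\Delta f)\n f\big)=|h|^2-(\Delta f)^2-4(n+2)|\n f|^2.
\end{equation}
By the Ricci identity $(\n_Xh)Y-(\n_Yh)X=R(X,Y)\n f$ and (\ref{eqtrace}),
\[
\sum_A(\n_{u_A}h)I_iu_A=\frac12\sum_AR(u_A,I_iu_A)\n f=4n\,I_i\n f .
\]
Hence
\begin{align*}
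\dv\sum_iI_ihI_i\n f&=\sum_i\tr(I_ihI_ih)-\sum_{i,A}\la(\n_{u_A}h)I_iu_A,I_i\n f\ra\\
&=\sum_i\tr(I_ihI_ih)-12n|\n f|^2 .
\end{align*}
Subtract this from (\ref{eqboch}) and use $\la 4h^Q,h\ra=4|h^Q|^2$.
\end{proof}

\begin{cor}\label{corgap}
The spectrum of $-\Delta$ on $M$ is contained in $\{0\}\cup[8n,\infty)$. If $u\in W^{1,2}(M)$ and $V(\{u\ne0\})\le\frac12V(M)$, a condition that is vacuous when $V(M)=\infty$, then
\begin{equation}\label{eqgap}
4n\int_Mu^2\le\int_M|\n u|^2 .
\end{equation}
\end{cor}

\begin{proof}
Integrate Lemma \ref{lemcor} for $f\in C_c^\infty(M)$. Since $4|h^Q|^2\ge(\Delta f)^2/n$, we get $\int(\Delta f)^2\ge8n\int|\n f|^2$. As $\Delta$ is essentially self-adjoint, the spectrum avoids $(0,8n)$. An $L^2$ harmonic function is constant. Therefore $\int|\n u|^2\ge8n\int(u-\bar u)^2$, where $\bar u$ is the mean of $u$ if $V(M)<\infty$ and is zero otherwise. By the Cauchy--Schwarz inequality, $\int(u-\bar u)^2\ge\frac12\int u^2$.
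\end{proof}

In particular, when $V(M)=\infty$ the hypothesis $\lambda_1(M)\ge8(n+2)/3$ of \cite{KLZ} holds automatically, and $M$ has exactly one end of infinite volume.

\section{Bochner formula for $p$-harmonic functions}

Let $f$ be a smooth function on an open set where $\n f\ne0$. Put
\[
s=|\n f|,\qquad \nu=s^{-1}\n f,\qquad e_i=I_i\nu,\qquad H=s^{-1}\n^2f .
\]
Let $U$ be the orthogonal complement of $\nu,e_1,e_2,e_3$. It is invariant under each $I_i$ and has dimension $4N$, where $N=n-1$. Decompose
\[
H\nu=a\nu+b+x,\qquad He_i=b_i\nu+\sum_jB_{ij}e_j+y_i ,
\]
where $b=\sum_ib_ie_i$ and $x,y_i\in U$. Set
\[
\tau=\tr B,\qquad \sigma=\tr(H|_U),\qquad y=\sum_iI_iy_i\in U.
\]
Thus $\tr H=a+\tau+\sigma$ and $\n s=sH\nu$. Since $B$ is symmetric,
\begin{equation}\label{eqIH}
\sum_iI_iHe_i=-\tau\nu+b+y,\qquad 4H^Q\nu=(a+\tau)\nu+x-y .
\end{equation}
For a real number $p$, define the vector fields
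\[
Z_1=s^p(x-y-\sigma\nu),\qquad Z_2=s^p(b-\tau\nu).
\]

\begin{lem}\label{lemdiv}
These vector fields satisfy
\begin{align}
s^{-p}\dv Z_1&\ge 8N+\frac{\sigma^2}N-\sigma^2-2\sigma\tau-pa\sigma+2|x-y|^2+(p-2)\la x,x-y\ra,\label{eqZ1}\\
s^{-p}\dv Z_2&\ge-12-\frac23\tau^2-\sigma\tau-pa\tau+p|b|^2+3\la x,y\ra+\frac13|y|^2.\label{eqZ2}
\end{align}
\end{lem}

\begin{proof}
Let $h=\n^2f$. By (\ref{eqIH}), $Z_1=s^{p-2}(4h^Q\n f-(\Delta f)\n f)$. Lemma \ref{lemcor} gives
\[
s^{-p}\dv Z_1=4|H^Q|^2-(a+\tau+\sigma)^2+8N+(p-2)\big(\la x,x-y\ra-a\sigma\big).
\]
We have $H^Qe_i=I_iH^Q\nu$, and the block of $H^Q$ on $U$ has trace $\sigma$. So (\ref{eqIH}) yields
\[
4|H^Q|^2\ge(a+\tau)^2+2|x-y|^2+\frac{\sigma^2}N ,
\]
and (\ref{eqZ1}) follows.

For the second field, put $X=\n f$ and $X_i=I_iX$, so that
\[
Z_2=s^{p-4}\sum_i\big(\la hX_i,X\ra X_i-\la hX_i,X_i\ra X\big).
\]
By homogeneity we may assume $s=1$ at the point considered. There we have $\n_YX=HY$, $\n_YX_i=I_iHY$ and $\dv X_i=0$. By the Ricci identity and (\ref{eqcurv}), the third derivatives of $f$ contribute
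\[
\sum_i\la(\n_{e_i}h)\nu-(\n_\nu h)e_i,e_i\ra=\sum_i\la R(e_i,\nu)\nu,e_i\ra=-12 .
\]
Differentiating $X$ and $X_i$ inside the two inner products gives
\[
\sum_i\big(\la I_iHe_i,H\nu\ra+|He_i|^2-2\la I_iH\nu,He_i\ra\big)
=3\Big\la H\nu,\sum_iI_iHe_i\Big\ra+\sum_i|He_i|^2 .
\]
By (\ref{eqIH}), this equals
\[
3\big(-a\tau+|b|^2+\la x,y\ra\big)+|b|^2+|B|^2+\sum_i|y_i|^2 .
\]
Finally, $\dv X$ contributes $-\tau(a+\tau+\sigma)$, and the factor $s^{p-4}$ contributes $(p-4)(|b|^2-a\tau)$. The sum is
\[
-12+|B|^2-\tau^2-\sigma\tau-pa\tau+p|b|^2+3\la x,y\ra+\sum_i|y_i|^2 .
\]
Now use $|B|^2\ge\tau^2/3$ and $\sum_i|y_i|^2\ge|y|^2/3$.
\end{proof}

For the rest of the paper we fix
\begin{equation}\label{eqconst}
\beta=\frac{n-2}2,\qquad p=2+5\beta=\frac{5n-6}2,\qquad \kappa=\frac{2n+4}{p-1},\qquad\theta=\frac{2n+4}{4(p-1)^2}.
\end{equation}
Note that $p\ge2$, $\frac45<\kappa\le8$ and $\theta\le2$. The equation $\dv(|\n f|^{p-2}\n f)=0$ for $p$-harmonic functions takes the form
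\begin{equation}\label{eqp}
(p-1)a+\tau+\sigma=0 .
\end{equation}

\begin{thm}\label{thmboch}
If $f$ is $p$-harmonic, then the vector field $Z=Z_1+\beta Z_2$ satisfies
\[
\dv Z\ge(2n+4)\,s^p+\theta\,s^{-p}|Z|^2
\]
on the set where $\n f\neq0$.
\end{thm}

\begin{proof}
Let $\delta=1/(p-1)$. By (\ref{eqp}), $-pa=(1+\delta)(\sigma+\tau)$. Also $8N-12\beta=2n+4$. Lemma \ref{lemdiv} therefore gives
\[
s^{-p}\dv Z\ge 2n+4+S+T+p\beta|b|^2,
\]
where
\begin{align*}
S&=\frac{\sigma^2}N-\sigma\tau+\frac\beta3\tau^2+\delta(\sigma+\tau)(\sigma+\beta\tau),\\
T&=2|x-y|^2+5\beta\la x,x-y\ra+3\beta\la x,y\ra+\frac\beta3|y|^2 .
\end{align*}
On the other hand,
\[
s^{-2p}|Z|^2=(\sigma+\beta\tau)^2+|x-y|^2+\beta^2|b|^2 .
\]
We compare the three terms separately. Since $\theta\le2$, we have $p\beta\ge\theta\beta^2$ and
\[
T=2|x-y|^2+\beta\Big(2|x|^2+\frac13|y-3x|^2\Big)\ge\theta|x-y|^2 .
\]
In terms of $N$, the constants are $\beta=\frac{N-1}2$, $\delta=\frac2{5N-3}$ and $\theta=\frac{2N+6}{(5N-3)^2}$. Put
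\[
K=\frac{(N-1)(11N-3)}{(5N-3)^2}\ge0 .
\]
The coefficients of $\sigma^2$, $\sigma\tau$ and $\tau^2$ in $S-\theta(\sigma+\beta\tau)^2$ are, respectively,
\[
\frac1N+\delta-\theta=\frac{3K}N,\qquad -1+\delta(1+\beta)-2\theta\beta=-2K,\qquad \beta\Big(\frac13+\delta-\theta\beta\Big)=\frac{NK}3 .
\]
Hence
\[
S-\theta(\sigma+\beta\tau)^2=\frac{K}{3N}\,(3\sigma-N\tau)^2\ge0 .\qedhere
\]
\end{proof}

\begin{rema}
The constants (\ref{eqconst}) were chosen so that nothing is lost when $\tau=6$ and $\sigma=2N$. These are the values on the horospheres in Example \ref{excusp}.
\end{rema}

A weakly $p$-harmonic function is of class $C^{1,\alpha}$ \cite{T}, and by elliptic regularity it is smooth away from its critical points. The critical points do not affect the integrated form of Theorem \ref{thmboch}.

\begin{thm}\label{thmpoin}
Let $f$ be weakly $p$-harmonic on an open set $G\subset M$. For every Lipschitz function $\phi$ with compact support in $G$,
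\[
\frac{\kappa^2}4\int_G\phi^2\,|\n f|^p\le\int_G|\n\phi|^2\,|\n f|^p .
\]
\end{thm}

\begin{proof}
Let $\chi:[0,\infty)\to[0,1]$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Set $\chi_\epsilon=\chi(s/\epsilon)$. Then $\phi^2\chi_\epsilon$ is Lipschitz and has compact support in $\{s>0\}$.

We first show that
\begin{equation}\label{eqhess}
\int_{\{s>0\}}\phi^2s^p|H|^2<\infty .
\end{equation}
Let $Z_0=s^p(H\nu-(\tr H)\nu)$. Equation (\ref{eqp}) says that $\tr H=-(p-2)a$. Together with (\ref{eqboch}), this gives
\begin{align*}
\dv Z_0&=s^p\big(|H|^2+(p-2)|H\nu|^2-4(n+2)\big),\\
\la\n s,Z_0\ra&=s^{p+1}\big(|H\nu|^2+(p-2)a^2\big)\ge0 .
\end{align*}
Multiply the first equation by $\phi^2\chi_\epsilon$ and integrate by parts. By the second, the term containing $\n\chi_\epsilon$ can be dropped, so
\[
\int\phi^2\chi_\epsilon s^p|H|^2\le4(n+2)\int\phi^2s^p+C\int\chi_\epsilon|\phi||\n\phi|\,s^p|H| .
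\]
We absorb the last term by Young's inequality and let $\epsilon\to0$. This proves (\ref{eqhess}).

Now multiply the inequality of Theorem \ref{thmboch} by $\phi^2\chi_\epsilon$ and integrate by parts. We use
\[
2|\phi||\n\phi||Z|\le\theta\phi^2s^{-p}|Z|^2+\theta^{-1}|\n\phi|^2s^p,
\]
as well as $|Z|\le Cs^p|H|$ and $|\n\chi_\epsilon|\le C|H|$. The result is
\[
(2n+4)\int\phi^2\chi_\epsilon s^p\le\theta^{-1}\int|\n\phi|^2s^p+C\int_{\{\epsilon\le s\le2\epsilon\}}\phi^2s^p|H|^2 .
\]
The last integral tends to zero by (\ref{eqhess}). Since $(2n+4)\theta=\kappa^2/4$, the theorem follows.
\end{proof}

\section{Energy of capacity potentials}

Let $\rho\ge0$ be a $1$-Lipschitz function on $M$, and let $D\ge3$. Put
\[
P_0=\{\rho=0\},\qquad P_1=\{\rho\ge D\},\qquad G=\{0<\rho<D\}.
\]
We assume that $G$ is relatively compact, that $P_0$ and $P_1$ have positive volume, and that at least one of them has finite volume.

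Consider the functions in $W^{1,p}_{\rm loc}(M)$ that equal $1$ almost everywhere on $P_0$ and $0$ almost everywhere on $P_1$. By truncation and weak compactness, the energy $\int|\n f|^p$ has a minimizer $f$ in this class, with $0\le f\le1$. It satisfies
\begin{equation}\label{eqEL}
\int_M|\n f|^{p-2}\la\n f,\n\psi\ra=0
\end{equation}
for all $\psi\in W^{1,p}(M)$ vanishing almost everywhere on $P_0\cup P_1$. In particular $f$ is weakly $p$-harmonic on $G$. We write
\[
d\mu=|\n f|^p\,dV,\qquad \mathcal E=\mu(M)=\mu(G),\qquad \Sigma_t=\{t\le\rho\le t+1\}.
\]

\begin{lem}\label{lemcap}
We have $\mathcal E\ge(2\sqrt n/p)^p\min\{V(P_0),V(P_1)\}$.
\end{lem}

\begin{proof}
One of the sets $\{f>\frac12\}$ and $\{f<\frac12\}$ has finite volume not exceeding $\frac12V(M)$. Let $v$ equal $|f-\frac12|$ on that set and zero elsewhere. Applying (\ref{eqgap}) to $v^{p/2}$ and using H\"older's inequality, we get
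\[
4n\|v\|_p^p\le\frac{p^2}4\int v^{p-2}|\n v|^2\le\frac{p^2}4\|v\|_p^{p-2}\|\n v\|_p^2 .
\]
Thus $\mathcal E\ge(4\sqrt n/p)^p\|v\|_p^p$. It remains to note that $v=\frac12$ on $P_0$ or on $P_1$.
\end{proof}

\begin{lem}\label{lemflux}
For $0\le t\le D-1$, we have $\mathcal E^p\le\mu(\Sigma_t)^{p-1}\,V(\Sigma_t)$.
\end{lem}

\begin{proof}
Let $\zeta=\max\{0,\min\{1,t+1-\rho\}\}$. Taking $\psi=f-\zeta$ in (\ref{eqEL}) gives
\[
\mathcal E=\int|\n f|^{p-2}\la\n f,\n\zeta\ra\le\int_{\Sigma_t}|\n f|^{p-1}.
\]
Now apply H\"older's inequality.
\end{proof}

The next lemma is the decay argument of \cite{LW}, applied to the measure $\mu$.

\begin{lem}\label{lemdecay}
There is an absolute constant $C_0$ such that, for $1\le t\le D-2$,
\[
\mu(\Sigma_t)\le C_0\big(e^{-\kappa t}\mu(\Sigma_0)+e^{-\kappa(D-t)}\mu(\Sigma_{D-1})\big).
\]
\end{lem}

\begin{proof}
On $G$, define
\[
\phi=\min\{1,\rho,D-\rho\}\,\exp\Big(-\frac\kappa2\,{\rm dist}(\rho,[t,t+1])\Big).
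\]
Theorem \ref{thmpoin} applies to $(\phi-\epsilon)_+$, and hence to $\phi$. It gives
\[
\int_G\Big(|\n\phi|^2-\frac{\kappa^2}4\phi^2\Big)d\mu\ge0 .
\]
The integrand equals $-\kappa^2/4$ almost everywhere on $\Sigma_t$, and it is nonpositive on the rest of $\{1\le\rho\le D-1\}$. It is at most $(1+\frac\kappa2)^2e^{-\kappa(t-1)}$ on $\Sigma_0$, and at most $(1+\frac\kappa2)^2e^{-\kappa(D-2-t)}$ on $\Sigma_{D-1}$. The lemma follows, since $\frac45<\kappa\le8$.
\end{proof}

\section{Lower bounds for the volume}

\begin{proof}[Proof of Theorem \ref{thmmain}]
If $A'\subset A$, then $A'_r\subset A_r$ and $M\setminus A'_{2r}\supset M\setminus A_{2r}$. By inner regularity of the volume, we may therefore assume that $A$ is compact. We may also assume that $A$ and $M\setminus A_{2r}$ have positive volume. For $r\le2$ the assertion follows from $A\subset A_r$, once $c_n$ is small.

Let $r>2$. We use Section 3 with $\rho=d(\cdot,A)$, $D=2r$ and $t=r-1$. Lemma \ref{lemdecay} gives
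\[
\mu(\Sigma_{r-1})\le C_1e^{-\kappa r}\mathcal E
\]
with an absolute constant $C_1$. Since $(p-1)\kappa=2n+4$ and $\mathcal E>0$, Lemma \ref{lemflux} yields
\[
V(A_r)\ge V(\Sigma_{r-1})\ge C_1^{1-p}\,e^{(2n+4)r}\,\mathcal E .
\]
Lemma \ref{lemcap} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmends}]
The optimality of the exponents is shown in Section 5. We prove the inequalities in three parts.

\medskip\noindent{\bf Part 1.} The upper bound in (1) follows from Theorem \ref{thmKLZ}. For the lower bound, apply Theorem \ref{thmmain} to $A=\overline{B_o(1)}$ and $r=R-1$, noting that $M\setminus A_{2r}$ has infinite volume.

In (2), let $E$ be an unbounded component of $M\setminus\overline{B_o(R_0)}$. For $R>R_0$, choose $z\in E$ with $d(o,z)=R+1$. Then $B_z(1)\subset E\setminus B_o(R)$, and Theorem \ref{thmKLZ} gives
\[
V_o(1)\le V_z(R+2)\le Ce^{(4n+2)R}\,V_z(1).
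\]
This is the lower bound in (2).

\medskip\noindent{\bf Part 2.} For the upper bound in (2), we use Section 3 with $\rho=d(\cdot,M\setminus E)$ and $D$ large. From now on, the constants may depend on $M$ and $E$ but not on $D$. We claim that
\begin{equation}\label{eqinner}
\mu(\Sigma_0)\le C\,\mathcal E^{p/(p-1)} .
\end{equation}

Let $u=1-f$. For $0<\epsilon\le1$, equation (\ref{eqEL}) with $\psi=\min\{u,\epsilon\}-\epsilon u$ gives
\begin{equation}\label{eqlevel}
\mu(\{u\le\epsilon\})=\epsilon\,\mathcal E .
\end{equation}
Fix a smooth compact connected domain $\Omega$ whose interior contains $\overline{B_o(R_0+1)}$. This closed ball contains $\{0<\rho\le1\}$. Since $u$ vanishes on $B_o(R_0)$, the Poincar\'e inequality on $\Omega$ and (\ref{eqlevel}) imply $\int_\Omega\min\{u,\epsilon\}^p\le C\epsilon\,\mathcal E$. Therefore
\[
V(\Omega\cap\{u\ge\epsilon\})\le C\,\mathcal E\,\epsilon^{1-p}\qquad\text{for all }\epsilon>0 .
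\]
Integrating this distribution bound with $q=(p-1)/2$, we find
\[
\Big(\int_\Omega u^q\Big)^{1/q}\le C\,\mathcal E^{1/(p-1)} .
\]

The function $u$ is a nonnegative weak subsolution of the $p$-Laplace equation on $\{\rho<D\}$. To see this, take $\psi=\varphi\min\{u/\epsilon,1\}$ in (\ref{eqEL}), with $\varphi\ge0$ compactly supported in that set, and let $\epsilon\to0$. For large $D$ we have $\Omega\subset\{\rho<D\}$. The local boundedness estimate for subsolutions holds with every exponent $q>0$ (see \cite[Chapter 3]{HKM}), and it gives
\[
u\le C\,\mathcal E^{1/(p-1)}\qquad\text{on }\overline{B_o(R_0+1)} .
\]
Together with (\ref{eqlevel}), this proves (\ref{eqinner}).

\medskip\noindent{\bf Part 3.} For $1\le t\le D-2$ we have $\Sigma_t\subset E$. Lemmas \ref{lemflux} and \ref{lemdecay} and (\ref{eqinner}) give
\[
V(E)^{-1/(p-1)}\,\mathcal E^{p/(p-1)}\le\mu(\Sigma_t)\le Ce^{-\kappa t}\,\mathcal E^{p/(p-1)}+C_0e^{-\kappa(D-t)}\,\mathcal E .
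\]
Fix $t$, independently of $D$, so large that the first term on the right is at most half of the left side. Then $\mathcal E^{1/(p-1)}\le Ce^{-\kappa D}$, that is, $\mathcal E\le Ce^{-(2n+4)D}$. By Lemma \ref{lemcap},
\[
\min\{V(M\setminus E),\,V(\{\rho\ge D\})\}\le Ce^{-(2n+4)D}.
\]
For large $D$ the minimum is the second term. Since $E\setminus B_o(R_0+D)\subset\{\rho\ge D\}$, the upper bound in (2) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcover}]
A unit ball in $M$ projects onto a unit ball in $M_0$, so its volume is at least some $v_0=v_0(M_0)>0$. Assertion (1) now follows from Theorem \ref{thmends}.

For (2), let $d=\diam M$. The lower bound follows from $kV(M_0)\le V_{\QH}(d)$. For the upper bound, assume $d>3$ and choose $z,z'$ at distance $d$. Apply Theorem \ref{thmmain} with $A=B_z(1)$ and $r=(d-3)/2$. Since $B_{z'}(1)\subset M\setminus A_{2r}$, we obtain
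\[
kV(M_0)\ge c_nv_0\,e^{(n+2)(d-3)} .\qedhere
\]
\end{proof}

\section{Minimal volume growth}

The exponent $4n+2$ in Theorem \ref{thmends} is attained by $\QH$ and by the cusps of its finite volume quotients. To show that $2n+4$ is attained, we use the quaternionic K\"ahler symmetric space
\[
X=SO_0(n,4)/SO(n)\times SO(4),\qquad {\rm S}_X=-16n(n+2).
\]
Its tangent space is the space of real $n\times4$ matrices. Let $w$ be a unit multiple of the elementary matrix $E_{n1}$. The Jacobi operator $R(\cdot,w)w$ acts by one negative scalar on the $n+2$ matrices $E_{j1}$ $(j<n)$ and $E_{nl}$ $(l>1)$, and by zero on the other elementary matrices. Its trace is $-4(n+2)$, so this scalar is $-4$. Every unit matrix of rank one is equivalent to $w$ under the isotropy group.

\begin{exa}\label{extube}
Let $\Gamma$ be a torsion-free cocompact lattice in $SO_0(n-1,4)$, which exists by \cite{Bo1}, and put $M=X/\Gamma$. The manifold $M$ contains a compact totally geodesic submanifold $Y$ of codimension $4$, covered by the symmetric space of $SO_0(n-1,4)$. The normal exponential map of $Y$ is a diffeomorphism onto $M$. The normal vectors are the matrices supported in the last row, and they have rank one. Thus the hypersurface at distance $r$ from $Y$ has area
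\[
c\,\sinh^3(2r)\cosh^{n-1}(2r).
\]
It follows that $V_o(R)$ is comparable to $e^{(2n+4)R}$. So the exponent $2n+4$ cannot be increased in Theorem \ref{thmmain} or in Theorem \ref{thmends}(1).

The radial part of the Laplacian is $\partial_r^2+\big(6\coth2r+2(n-1)\tanh2r\big)\partial_r$. A direct computation shows that $\varphi=\cosh^{2-n}(2r)$ satisfies $\Delta\varphi=-16(n-2)\varphi$. For $n\ge7$ this positive function lies in $L^2(M)$, and therefore $\lambda_1(M)=16(n-2)$.
\end{exa}

\begin{exa}\label{excusp}
Let $\Gamma$ be a torsion-free subgroup of finite index in the group of integral matrices in $SO_0(n,4)$. Then $M=X/\Gamma$ has finite volume. Each $z\in X$ determines a Euclidean norm $|\cdot|_z$ on $\mathbb R^{n+4}$, obtained by reversing the sign of the quadratic form on the negative $4$-plane $z$. For a nonzero integral null vector $v$, the function $\xi(z)=\frac12\log|v|_z$ is a Busemann function whose gradient has rank one. The flow of $-\n\xi$ for time $t$ therefore multiplies areas on horospheres by $e^{-(2n+4)t}$.

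Take a bounded open piece of the horosphere $\xi=0$ and let it flow for $t\ge0$. The region swept out lies in a Siegel set, so it maps to $M$ with bounded multiplicity \cite{Bo2}. The function $\min_{\gamma\in\Gamma}\xi(\gamma z)$ is finite and $1$-Lipschitz on $M$. Hence the part of the region with $t\ge R+C$ maps outside $B_o(R)$, and
\[
V(M\setminus B_o(R))\ge c\,e^{-(2n+4)R}.
\]
The complement of a ball has finitely many unbounded components. So the exponent in the upper bound of Theorem \ref{thmends}(2) cannot be improved either.
\end{exa}

\end{document}
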